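\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\BM}{\mathbb M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CL}{\mathcal L}
\newcommand{\OO}{O_{\breve F}}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lc}{\mathsf c}
\newcommand{\ld}{\mathsf d}
\newcommand{\lx}{\mathsf x}
\newcommand{\ly}{\mathsf y}
\newcommand{\lu}{\mathsf u}
\newcommand{\bx}{\bar{\mathsf x}}
\newcommand{\by}{\bar{\mathsf y}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
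\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}

\title[Components of the basic locus]{The irreducible components of the basic locus of the unitary Shimura variety with vertex level structure, in higher signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the irreducible components of the basic unramified unitary Rapoport--Zink space of signature $(r,s)$ and vertex level $h$, which Cho determined for $r=1$. For arbitrary signature and level we prove a local dimension bound, and we show that, outside a narrow range of $(r,s,h)$, every component is attached to a vertex lattice of extremal type. Apart from a few cases of small rank, we determine all orbits of components and their dimensions in signature $(2,n-2)$ for every $h$, and in every signature for $h=1$. The lists include the components that are not of top dimension.
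\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the basic locus of a unitary Shimura variety at an inert prime where the level is the stabilizer of a vertex lattice. By the uniformization theorem \cite[Theorem 6.30]{RZ}, its geometry is governed by a Rapoport--Zink space. In signature $(1,n-1)$ this space was described by Vollaard and Wedhorn \cite{VW} at hyperspecial level, by Cho \cite{Cho} at every vertex level, and by Muller \cite{Mul} at every parahoric level. We extend to higher signature the part of Cho's theorem that classifies the irreducible components.

In higher signature much is known at hyperspecial level. There the space is equidimensional, its orbits of components are counted by weight multiplicities (\cite{XZ}, \cite{HV}, \cite{ZZ}, \cite{Nie}), and the stabilizers are special \cite{HZZ}. For signature $(2,n-2)$ see also \cite{HP}, \cite{FI}, \cite{FHI}, \cite{Shi}. At other levels, the Bruhat--Tits stratification of \cite{GHN} requires full Hodge--Newton decomposability, which for $r,s\geq2$ forces $r=s=2$. The recent counts in \cite{Sad} concern top-dimensional components, for split groups and very regular cocharacters. We know of no earlier classification with $r,s\geq 2$, $r+s\geq5$ at a vertex level that is not hyperspecial.

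\subsection{The local result: arbitrary signature}
Let $p>2$, let $F/\mathbb Q_p$ be finite with uniformizer $\pi$ and residue field $\mathbb F_q$, let $E/F$ be unramified quadratic, and put $k=\overline{\mathbb F}_q$. Let $n=r+s$, and let $\CN=\CN^h_{E/F}(r,s)$ be the space over $O_{\breve E}$ defined in \cite[Section 2.1]{Cho}. Its framing object determines a hermitian space $V$ of dimension $n$, and $J=U(V)(F)$ acts on $\CN$. The points of $\CN(k)$ are the pairs of $\OO$-lattices in $N=V\otimes_E\breve F$ with
\begin{equation}\label{points}
\pi B\subset A\overset{h}{\subset}B,\qquad
\pi B^\vee\overset{r}{\subset}A\overset{s}{\subset}B^\vee,\qquad
\pi A^\vee\overset{r}{\subset}B\overset{s}{\subset}A^\vee .
\end{equation}
A lattice $\Lambda\subset V$ with $\pi\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$ is a vertex lattice. We call it \emph{extremal} if its type $[\Lambda:\pi\Lambda^\vee]$ is as large or as small as possible. For $r=1$ and $0<h<n$, the components of $\CN_{red}$ correspond to the extremal vertex lattices \cite[Theorem 3.14]{Cho}.

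For $x\in\CN(k)$, let $\BM\subset\BM^\perp$ be its relative Dieudonn\'e module and the dual module. Let $\kappa(x)$ be the dimension of the algebraic group of $O_E$-linear homomorphisms of Dieudonn\'e modules $\BM^\perp/\BM\to\pi^{-1}\BM/\BM^\perp$.

\begin{theorem}\label{thmA}
Let $r,s\geq1$ and $0<h<n$, and let $Z$ be any irreducible component of $\CN_{red}$.
\begin{enumerate}
\item A general point of $Z$ satisfies $B\cap B^\vee=A+\pi A^\vee$.
\item If $|r-s|+|n-2h|>2$, then the stabilizer of $Z$ in $J$ is the stabilizer of an extremal vertex lattice.
\item Every $x\in Z(k)$ satisfies $2\dim Z\leq rs+\kappa(x)$. Hence an irreducible closed subset $Y\subset\CN_{red}$ is a component as soon as it has a point $x$ with $rs+\kappa(x)\leq2\dim Y+1$.
\end{enumerate}
\end{theorem}

Some hypothesis is needed in (2); see Remark \ref{exception}. We write $\iota(Z)$ for the index $[B:B\cap B^\vee]$ at a general point of $Z$.

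\subsection{The local result: complete lists of components}
In the next two theorems every stabilizer is that of an extremal vertex lattice. So each orbit of components is in bijection with the vertex lattices of one extremal type.

\begin{theorem}\label{thmB}
Let $r=2$, $2\leq h\leq n-2$ and $\max(h,n-h)\geq4$. The $J$-orbits of irreducible components of $\CN_{red}$ are obtained by reading the following table once with $(h_1,h_2)=(h,n-h)$ and once with $(h_1,h_2)=(n-h,h)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
\text{family}&\text{number of orbits}&\text{dimension}\\ \hline
\mathrm{I}&1&2h_1+2\lfloor h_2/2\rfloor-2\\
\mathrm{II}&\lceil h_2/2\rceil-1&n-2+\lfloor h_1/2\rfloor\\
\mathrm{III}\ (\text{only if }h_1\geq4)&\lceil h_2/2\rceil&n-3+\lfloor h_1/2\rfloor
\end{array}
\]
\end{theorem}

For example, if $n=8$ and $h=4$, there are two orbits of dimension $10$, two of dimension $8$ and four of dimension $7$.

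Let $\mathcal P(r,s)$ be the set of sequences $\varepsilon$ with $\lceil r/2\rceil$ entries $+1$ and $\lceil s/2\rceil-1$ entries $-1$. Let $\mu(\varepsilon)$ be the largest sum of a segment of consecutive entries, and let $\nu(\varepsilon)$ be the largest sum of a final segment. Empty segments are allowed. Put $\chi=((-1)^r-(-1)^s)/2$.

\begin{theorem}\label{thmC}
Let $h=1$, $r,s\geq1$ and $n\geq5$. The $J$-orbits of components with $\iota=0$ are the following.
\begin{enumerate}
\item One orbit for each $\varepsilon\in\mathcal P(r,s)$ with $\mu(\varepsilon)\leq2\nu(\varepsilon)+\chi$. Its dimension is $\lfloor(rs+\chi-1)/2\rfloor+\nu(\varepsilon)$.
\item If $r$ and $s$ are both even, one further orbit for each $\varepsilon\in\mathcal P(r,s)$ with $\nu(\varepsilon)\leq1$ and $\mu(\varepsilon)\leq2$. Its dimension is $rs/2$.
\end{enumerate}
The remaining components have $\iota=1$. They are given by the same list with $r$ and $s$ exchanged.
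\end{theorem}

The cases $s=2$ and $h=n-1$ follow by symmetry. By uniformization, the same lists give the dimensions of all components of the basic locus of the corresponding Shimura varieties.

We do not obtain a complete list when $r,s\geq3$ and $2\leq h\leq n-2$. In that range we have Theorem \ref{thmA}, a finite set of candidates with known dimensions, and the explicit components of Proposition \ref{family}. We also do not describe the intersections of components.

\subsection{The method}
In Section \ref{sec2} we enlarge a pair $(A,B)$ to a doubly periodic array of lattices and attach to it a word. In Section \ref{sec3} we study the set of arrays with a given word. These sets are intersections with semi-infinite orbits, as in \cite{GHKR}, \cite{XZ}, \cite{HV}, and the words play the role of the galleries of \cite{GL}. Since the space is not equidimensional, the dimension of such a set does not tell whether it is dense in a component. We decide this by explicit deformations in one direction, and by the semicontinuous invariants of Section \ref{sec4} in the other. Sections \ref{sec4}, \ref{sec5} and \ref{sec6} contain the proofs of the three theorems.

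\section{The moduli space $\CN$ and meshes of lattices}\label{sec2}

In this section and the next we allow all $r,s\geq0$ and $0\leq h\leq n$.

\subsection{Description of the points of $\CN$}
Let $\sigma$ be the Frobenius of $\breve F/F$, and let $\tau=1\otimes\sigma^2$ act on $N$. Extend the hermitian form to a form $\{\cdot,\cdot\}$ on $N$, linear in the first variable and $\sigma$-linear in the second. With $L^\vee=\{v\mid\{v,L\}\subset\OO\}$ we have
\[
\{\tau v,v'\}=\{v',v\}^\sigma,\qquad L^{\vee\vee}=\tau L .
\]
Define an automorphism $\Phi$ of $\GL(N)$ by $\{\Phi(g)v,gv'\}=\{v,v'\}$. Then $(gL)^\vee=\Phi(g)L^\vee$, and the fixed group of $\Phi$ is $J$.

The description \eqref{points} is \cite[Proposition 2.4]{Cho}. It is stated there for $r=1$, but the signature enters only through \cite[Lemma 2.3]{Cho}, which holds for all $r$. Let $X$ be the perfect scheme defined by \eqref{points} in a product of two Witt vector affine Grassmannians (\cite{Zhu}, \cite{BS}). Relative Dieudonn\'e theory \cite{ACZ} maps the perfection of $\CN_{red}$ to $X$. This map is bijective on geometric points and proper over each bounded subset, so it is a homeomorphism. We work with $X$ from now on.

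A \emph{general} point of a component is one that lies on no other component and at which the semicontinuous functions under discussion take their generic values. An irreducible family through such a point stays in the component. In particular, no upper semicontinuous function under discussion can drop along the family.

\subsection{Meshes}
\begin{definition}
A \emph{mesh} is a family of lattices $L(c,t)\subset N$, indexed by $(c,t)\in\BZ^2$ with $c+t$ even, such that
\[
L(c,t)\subset L(c\pm1,t+1),\quad L(c,t+4)=\pi^{-1}L(c,t),\quad L(c,t)^\vee=L(c+2,-t).
\]
\end{definition}

Note that $\tau L(c,t)=L(c+4,t)$. Put
\[
A=L(0,-2),\quad B=L(0,0),\quad C=L(1,1),\quad D=L(1,-1).
\]
A mesh is the same as a pair $(A,B)$ satisfying \eqref{points} for some $r,s,h$, together with lattices
\begin{equation}\label{CD}
A+\pi A^\vee\subset D\subset B\cap B^\vee,\qquad B+B^\vee\subset C\subset A^\vee\cap\pi^{-1}A .
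\end{equation}
So meshes form a space $\widetilde X$ that is projective and surjective over $X$. The function $\iota=[B:D]$ is locally constant on $\widetilde X$. The two intervals in \eqref{CD} have the same length, by a count of volumes. Let $X^\circ\subset X$ be the open set where this length is zero. We also regard $X^\circ$ as an open subset of $\widetilde X$.

The chain $L_c=L(c,\cdot)$ is the \emph{column} $c$. For $c+t$ odd, the \emph{face}
\[
\bar L(c,t)=L(c,t+1)/L(c,t-1)
\]
is a $k$-vector space with two \emph{marked subspaces} $L(c\pm1,t)/L(c,t-1)$. A mesh lies in $X^\circ$ if and only if the marked subspaces are complementary in each face of column $1$.

There are two symmetries.
\begin{itemize}
\item[(S1)] Replace $t$ by $t+2$ and multiply the form by $\pi$. This changes $(r,s,h)$ to $(r,s,n-h)$.
\item[(S2)] Replace $c$ by $c+2$. This changes $(r,s,h)$ to $(s,r,n-h)$.
\end{itemize}
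On $X^\circ$, (S1) changes $\iota$ to $r-\iota$, and the composite of both changes $\iota$ to $h-\iota$.

\subsection{The word of a mesh}
A \emph{letter} is a function $\lu:\BZ\to\BZ$ of period $4$, with $\lu(0)$ odd and all steps $\pm1$, taken up to adding a multiple of $4$. Congruences between values of letters are modulo $4$. Put $\bar\lu(c)=-\lu(c+2)$. There are twelve letters. We name eight of them by their values at $0,1,2,3$:
\begin{align*}
\la&=(1,2,3,2),&\lb&=(1,0,-1,0),&\lc&=(-1,0,1,0),&\ld&=(3,2,1,2),\\
\lx&=(3,2,3,2),&\bx&=(1,2,1,2),&\ly&=(1,0,1,0),&\by&=(-1,0,-1,0).
\end{align*}
The letters $\la,\lb,\lc,\ld$ are those with $\bar\lu=\lu$; we call them \emph{straight}. The other eight have $\lu(0)=\lu(2)$; we call them \emph{bent}.

Let $m$ be the Witt index of $V$. An index $i$ with $m<i\leq n-m$ is \emph{central}. Put $i^*=i$ for central $i$, and $i^*=n+1-i$ otherwise. Choose a basis $\xi_1,\dots,\xi_n$ of $V$ with $\{\xi_i,\xi_j\}\neq0$ exactly when $j=i^*$. If there are two central vectors, the valuations of their norms have opposite parity. Write $i\prec j$ if $i<j$ and $i,j$ are not both central. Let $W_i\subset N$ be spanned by $\xi_1,\dots,\xi_i$. \emph{The flag} consists of the $W_i$ with $i\leq m$ or $i\geq n-m$.

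\begin{definition}
A \emph{word} is a sequence of letters $w=(w_1,\dots,w_n)$ with $w_{i^*}=\bar w_i$, in which a central letter $w_i$ is $\la$ or $\ld$ if $\{\xi_i,\xi_i\}$ has even valuation, and is $\lb$ or $\lc$ otherwise. We write $w=[w_1\cdots w_m\mid z]$, where $z$ is the set of central letters, and call $w_1\cdots w_m$ the \emph{half-word}.
\end{definition}

For suitable representatives of its letters, a word defines a mesh
\[
L^w(c,t)=\bigoplus_i\pi^{\lceil(w_i(c)-t)/4\rceil}\OO\,\xi_i .
\]
It is unique up to the diagonal torus of $J$.

\begin{lemma}
The associated graded of a mesh with respect to the flag is of the form $L^w$.
\end{lemma}
\begin{proof}
Passing to the associated graded commutes with duality, so it gives a mesh. The claim is clear on pieces of rank one. It remains to see that a mesh in an anisotropic plane is split by an orthogonal basis. Here $h+s=[A^\vee:A]$ is odd, so by the symmetries we may assume that $\{h,s\}=\{0,1\}$. Then $\pi A^\vee\subset A\subset A^\vee$, and each of $B,C,D$ is $A$ or $A^\vee$. If $s=0$, then $A=B^\vee=\tau A$. If $h=0$, then $A,A^\vee,\tau A,\tau A^\vee,\dots$ is a bounded path in the tree of $\mathrm{PGL}_2(\breve F)$. It must backtrack, so again $A=\tau A$. Hence $A$ comes from the unique vertex lattice of the plane, which is split.
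\end{proof}

We call $w$ the word of the mesh. The face $\bar L(c,t)$ is filtered by the flag. Its associated graded has one basis vector for each $i$ with $w_i(c)\equiv t$. The marked subspaces correspond to those $i$ with $w_i(c\pm1)\equiv t-1$. It follows that
\begin{equation}\label{counts}
\begin{gathered}
h=\#\{i\mid w_i(0)\equiv3\},\qquad \iota=\#\{i\mid w_i(0)\equiv3,\ w_i(1)\equiv0\},\\
r=\#\la+\#\lc+\tfrac12\#\{\text{bent letters}\}.
\end{gathered}
\end{equation}
The symmetry (S1) exchanges $\la\leftrightarrow\lc$, $\lb\leftrightarrow\ld$, $\lx\leftrightarrow\ly$. The symmetry (S2) exchanges $\la\leftrightarrow\ld$, $\lb\leftrightarrow\lc$.

\section{Subsets $S_w$ attached to words}\label{sec3}

\subsection{The dimension of $S_w$}
Let $P=MU\subset\GL(N)$ be the stabilizer of a self-dual subflag of the flag, with $M$ block diagonal. We write $P(F)$, $U(F)$ for the $\Phi$-fixed points. A mesh is \emph{$M$-split} if its lattices are the direct sums of their intersections with the blocks. The associated graded $\gr_P$ sends meshes to $M$-split meshes.

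Let $\ell_P(w)$ be the number of triples $(c,i,j)$ with $c\in\{0,1\}$ and $i<j$ in different blocks, such that $w_i(c)\equiv w_j(c)$, and $w_i$ rises while $w_j$ falls from $c$ to $c+1$.

\begin{proposition}\label{lang}
Let $Y$ be an irreducible locally closed set of $M$-split meshes, one of which has word $w$. Then $\gr_P^{-1}(Y)$ has pure dimension $\dim Y+\ell_P(w)$, and $U(F)$ permutes its irreducible components transitively.
\end{proposition}
\begin{proof}
Let $R$ be the space of triples $(y,\CL_1,\CL_2)$, where $y\in Y$ and $\CL_c$ is a lattice chain with $\gr_P\CL_c=y_c$, such that $y_0,\CL_1,\CL_2$ satisfy the inclusions of three consecutive columns. To pass from one column to the next is to choose, in each of two faces, a subspace with prescribed associated graded. Thus $R$ is an iterated affine space bundle over $Y$ of relative dimension $\ell_P(w)$, and it is irreducible. The chains with associated graded $y_c$ form the orbit $Uy_c$. Put
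\begin{align*}
R'&=\{(y,\CL_1,\gamma)\mid\gamma\in U,\ (y,\CL_1,\gamma y_2)\in R\},\\
R''&=\{(y,\CL_1,g)\mid g\in U,\ (y,\CL_1,g^{-1}\Phi(g))\in R'\}.
\end{align*}
We have maps $\gr_P^{-1}(Y)\leftarrow R''\to R'\to R$. The first sends a triple to the mesh with columns $gy_0$, $g\CL_1$, $\Phi(g)y_2$. The outer maps are torsors under the stabilizers of $y_0$ and $y_2$ in $U$. These groups are connected, and $\Phi$ maps the first onto the second. The middle map is a base change of the Lang map.

To work in finite type, choose $\Phi$-stable, connected, bounded open subgroups $U^-\triangleleft U^+$ of $U$. Take $U^+$ so large that it contains the two stabilizers and every $\gamma$ that occurs, and $U^-$ so small that it fixes every chain that occurs in $R$. By Lang's theorem every $g$ that occurs lies in $U(F)U^+$. So $\gr_P^{-1}(Y)$ is a disjoint union of $U(F)$-translates of the closed part where $g\in U^+$. On this part we take $g$ and $\gamma$ modulo $U^-$. The outer maps become torsors under connected groups of equal dimension. The middle map becomes a finite \'etale torsor under $U^+(F)/U^-(F)$. Both assertions follow.
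\end{proof}

For the whole flag we write $\gr$ and $\ell(w)$, and we put $S_w=\gr^{-1}(L^w)$. It has pure dimension $\ell(w)$. If $w$ uses only the eight named letters, then $\ell(w)$ is the number of pairs $i\prec j$ with $(w_i,w_j)$ in one of the sets
\begin{equation}\label{ell}
\{\la,\bx\}\times\{\lb,\ly\},\quad\{\lc,\by\}\times\{\ld,\lx\},\quad
\{\la,\lx\}\times\{\ld,\bx\},\quad\{\lc,\ly\}\times\{\lb,\by\}.
\end{equation}

\begin{remark}\label{hyperspecial}
For $h=0$ only $\la$ and $\lb$ occur, and the symmetry $i\mapsto i^*$ gives $\ell(w)=\lfloor rs/2\rfloor$. We recover the known fact that $X$ then has pure dimension $\lfloor rs/2\rfloor$.
\end{remark}

\begin{definition}
A word $w$ is \emph{essential} if the closures of the irreducible components of $S_w$ are irreducible components of $\widetilde X$.
\end{definition}

The word of a general point of a component of $\widetilde X$ is essential. Components with the same word are conjugate under the stabilizer of the flag in $J$.

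\begin{corollary}\label{levi}
If $L$ is a general point of a component of $\widetilde X$, then $\gr_PL$ is a general point of a component of the space of $M$-split meshes. In particular, deleting an initial segment from the half-word of an essential word gives an essential word.
\end{corollary}
\begin{proof}
Let $Z$ be the component, and let $Y$ be the closure of the image under $\gr_P$ of a small open subset of $Z$. Suppose that $Y$ lies in a larger irreducible set $Y'$. Then every component of $\gr_P^{-1}(Y')$ has dimension greater than $\dim\gr_P^{-1}(Y)\geq\dim Z$. One of them contains an open subset of $Z$, which is absurd. For the last assertion, project to the middle block.
\end{proof}

\subsection{Conditions on essential words}
For $1\leq i<m$ put $g_i=(w_i-w_{i+1})/2$. The parity of $\min g_i$ does not depend on representatives.

\begin{lemma}\label{adjacent}
Let $Z$ be a component of $\widetilde X$ with word $w$ and stabilizer $K\subset J$. Let $P$ be obtained by omitting $W_i$ and $W_{n-i}$ from the flag, where $1\leq i<m$.
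\begin{enumerate}
\item If $\min g_i$ is even, then the image of $K\cap P(F)$ in $\GL(W_{i+1}/W_{i-1})$ contains a conjugate of $\GL_2(O_E)$.
\item If $\min g_i$ is odd, then $g_i$ is constant, and exchanging $w_i$ and $w_{i+1}$ in the half-word gives the word of a $J$-translate of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose representatives with $\min g_i\in\{0,-1\}$. Then $|g_i|\leq2$.

Suppose first that $g_i$ is not the constant $-1$, so that it vanishes somewhere. Call the maximal intervals of $\BZ/4$ on which $g_i\neq0$ arcs. Let $\Lambda=\OO\xi_i+\OO\xi_{i+1}$, and consider $L^w$ in this block. In a column with $g_i=0$, all lattices are homothetic to $\Lambda$. Along an arc, they are homothetic to $\Lambda$ or to one fixed neighbour of $\Lambda$ in the tree, and this neighbour does occur. We may replace it by any other neighbour, independently for each arc. Extending by $\tau$ and by duality, we obtain a $\GL_2(O_E)$-stable family $Y\simeq(\BP^1)^{a}$ of $M$-split meshes, where $a$ is the number of arcs.

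The set $Y\cap S_w$ is an affine space with one coordinate for each arc on which $g_i>0$. The number of these arcs is $\ell(w)-\ell_P(w)$. By Proposition \ref{lang}, $\gr_P^{-1}(Y\cap S_w)$ has pure dimension $\ell(w)$, so we may assume that one of its components is dense in $Z$. Since $Z$ is a component, $\gr_P^{-1}(Y)$ cannot have larger dimension. Hence no arc is negative, and $\min g_i=0$. The group $\GL_2(O_E)$ permutes the components of $\gr_P^{-1}(Y)$, and $U(F)$ is transitive on them. This proves (1).

If $g_i=-1$, then $\ell(w)=\ell_P(w)$. So the components of $\gr_P^{-1}(L^w)$ are dense in components of $S_w$, and the same holds for the exchanged word. An element of $M(F)$ exchanging $\xi_i$ and $\xi_{i+1}$ carries one of these sets to the other.
\end{proof}

We call $w$ \emph{regular} if every $\min g_i$ is even. We call it \emph{parallel} if its half-word consists of two letters $\lu$ and $\lu+2$, both of which occur.

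\begin{corollary}\label{dichotomy}
An essential word is regular or parallel. In the second case every permutation of its half-word is essential.
\end{corollary}
\begin{proof}
If $w$ is not regular, its half-word has a maximal run in two letters $\lu,\lu+2$ in which both occur. By Lemma \ref{adjacent}(2) we may permute this run freely. Suppose that the run has a neighbour in the half-word. The function $g_i$ at that place is not constant. By putting $\lu$ or $\lu+2$ at that end of the run, we can make $\min g_i$ odd. This contradicts Lemma \ref{adjacent}(2).
\end{proof}

\begin{lemma}\label{small}
The following words are not essential:
\begin{enumerate}
\item $[\bx\mid z]$ with $z\subset\{\ld\}$;
\item $[\ld\mid z]$ with $z=\{\la\}$ or $\{\la,\lb\}$;
\item $[\la\la\mid\{\lb,\ld\}]$;
\item $[\lb\lb\lx\mid z]$ with $z=\{\lc\}$ or $\{\lc,\ld\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For even $t$ put $L^-=L(-1,t-1)+L(1,t-1)$ and $L^+=L(-1,t+1)\cap L(1,t+1)$. We obtain a family of meshes by moving $L(0,t)$ in a Grassmannian of $L^+/L^-$. Suppose that a member $W$ of the flag satisfies
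\[
L(0,t)\cap W\not\subset L^-\qquad\text{and}\qquad L^+\not\subset L(0,t)+W .
\]
Then $L(0,t)/L^-$ is not in general position with respect to the image of $L^+\cap W$. So the volume of $L(0,t)\cap W$ drops in the family, and $L$ is not a general point of a component.

Call the image of $W$ in a face its $W$-part. The first condition says that the sum of the marked subspaces of the lower face $\bar L(0,t-1)$ does not contain the $W$-part. The second says that the intersection of the marked subspaces of the upper face $\bar L(0,t+1)$ is not contained in the $W$-part. We check both conditions for every $L\in S_w$.

In (1), (2), (3) take $t=-2$ and $W=W_1,W_{n-1},W_2$ respectively. Both marked subspaces of the upper face are the whole face, which is larger than its $W$-part. In (1) and (2) the lower face equals its $W$-part, and its marked subspaces coincide and have codimension one. In (3) the $W$-part of the lower face is a plane, and the marked subspaces are lines not contained in it.

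In (4) take $t=0$ and $W=W_{n-3}$. The lower face is as in (1) and (2). The upper face has dimension $5$, its marked subspaces are hyperplanes, and its $W$-part has dimension $2$.
\end{proof}

\section{The global structure of $\CN$}\label{sec4}

\subsection{The open subset $X^\circ$}
\begin{proof}[Proof of Theorem \ref{thmA}(1)]
Let $(A,B)\in X\setminus X^\circ$. Write $D_0\subsetneq D_1$ and $C_0\subsetneq C_1$ for the ends of the intervals in \eqref{CD}, so that
\[
D_0\subset D_1\subset C_0\subset C_1\subset\pi^{-1}D_0 .
\]
The lattices $\gr C_0$ and $\gr C_1$ differ at some index $i$, and $\gr D_0$ and $\gr D_1$ differ at some index $j$. Neither index is central, because a straight letter is determined by its values at even $c$. The displayed chain shows that $i\neq j$. By (S1) we may assume that $i<j$.

Choose $v\in(C_1\cap W_i)\setminus C_0$ and $v'\in D_1\setminus(D_0+W_i)$. There is a linear form $\phi$ on $N$ that vanishes on $W_i$ and satisfies $\phi(C_1)\subset\OO$, $\phi(D_0)\subset\pi\OO$ and $\phi(v')=1$. For $\lambda\in k$ with Teichm\"uller lift $[\lambda]$, the element $\gamma_\lambda=1+[\lambda]v\otimes\phi$ of $U$ preserves $D_0$ and $C_1$. Solve $g^{-1}\Phi(g)=\gamma_\lambda$ on a connected \'etale cover of the line, with $g=1$ at some point over $\lambda=0$.

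The duals of $gA$ and $gB$ are $g\gamma_\lambda A^\vee$ and $g\gamma_\lambda B^\vee$. So $g(A,B,C_1,D_0)$ is a mesh. For $\lambda\neq0$ the lattice $B+\gamma_\lambda B^\vee$ contains $\gamma_\lambda v'-v'=[\lambda]v$, and therefore it strictly contains $C_0$. Thus the intervals \eqref{CD} become shorter along a curve through $(A,B)$, and this point is not general in a component.
\end{proof}

For $t\in\{0,2\}$, read a letter whose values at $0,1,2$ are $(t+1,t,t+1)$ as an opening bracket of kind $t$, and one with values $(t-1,t,t-1)$ as a closing bracket of kind $t$. The brackets are exactly the bent letters; $\bx$ closes $\lx$, and $\by$ closes $\ly$. We call $w$ \emph{balanced} if the brackets of each kind, taken separately, are correctly matched in $w_1\cdots w_n$. The first bent letter $\lu$ of a balanced word is $\lx$ or $\ly$, because $\lu$ must open and $\bar\lu$ must close.

We will use the following points of $S_w$. Fix $c\in\{0,1\}$ and automorphisms of the faces in column $c$ of $L^w$ that preserve the flag and are trivial on the associated graded. Lift them to an element $\gamma\in U$ preserving $L^w_c$, and solve $g^{-1}\Phi(g)=\gamma$. There is a mesh in $S_w$ with columns
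\begin{equation}\label{test}
L_{-1}=gL^w_{-1},\qquad L_0=gL^w_0,\qquad L_1=g\gamma L^w_1,\qquad L_2=g\gamma L^w_2 .
\end{equation}

\begin{lemma}\label{balanced}
The set $S_w$ meets $X^\circ$ if and only if $w$ is balanced.
\end{lemma}
\begin{proof}
Suppose that the marked subspaces of $\bar L(1,t)$ are complementary. In each step of the filtration their dimensions add up to at most the dimension of that step, with equality for the whole face. This is the bracket condition of kind $t$. Conversely, use \eqref{test} with $c=1$ and the automorphism that adds, to the basis vector of each closing bracket, the basis vector of the matching opening bracket.
\end{proof}

Since $X^\circ$ is dense in $X$, \emph{the components of $X$ are in bijection with the components of $\widetilde X$ whose word is balanced.}

\subsection{Stabilizers}
\begin{proposition}\label{stabilizer}
Let $m\geq2$, and let $Z$ be a component of $X$ with stabilizer $K$. If no $J$-translate of $Z$ has a parallel word, then $K$ is the stabilizer of an extremal vertex lattice, and all $J$-translates of $Z$ have the same word.
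\end{proposition}
\begin{proof}
By \cite[Proposition 3.1.4]{ZZ}, the stabilizer of any irreducible component of an affine Deligne--Lusztig variety in the affine flag variety is a parahoric subgroup. The preimage of $X$ in the affine flag variety is a finite union of such varieties, and it is a flag bundle over $X$. Hence $K$ is parahoric.

So $K$ is the stabilizer of a nonempty subset of a chain of vertex lattices
\[
\Lambda_j=\langle\pi v_1,\dots,\pi v_j,v_{j+1},\dots,v_m,v'_1,\dots,v'_m\rangle\oplus\Lambda_{an},\qquad0\leq j\leq m.
\]
Here the $(v_i,v'_i)$ are hyperbolic pairs and $\Lambda_{an}$ is anisotropic. The extremal members are $\Lambda_0$ and $\Lambda_m$. If $K$ fixes $\Lambda_j$ with $0<j<m$, then $\Lambda_j$ and $\Lambda_j^\vee$ meet the isotropic plane $\langle v_1,v_m\rangle$ in lattices that are not homothetic. If $K$ fixes both $\Lambda_0$ and $\Lambda_m$, these meet $\langle v_1,v'_2\rangle$ in lattices that are not homothetic. In either case, translate $Z$ so that the plane becomes $W_2$. By Lemma \ref{adjacent}(1) the word of this translate is not regular, so it is parallel. This proves the first assertion. The second follows from the Iwasawa decomposition $J=P(F)K$, where $P$ is the stabilizer of the flag.
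\end{proof}

\begin{lemma}\label{noparallel}
If $r,s\geq2$ and $|r-s|+|n-2h|>2$, then no essential balanced word is parallel.
\end{lemma}
\begin{proof}
Suppose that the half-word consists of bent letters. By \eqref{counts}, only the central letters contribute to $(r-s,n-2h)$. The letters $\la,\ld$ contribute $\pm(1,1)$, and $\lc,\lb$ contribute $\pm(1,-1)$. So $|r-s|+|n-2h|\leq2$.

Otherwise, by (S2), we may assume that the half-word consists of $\lb$ and $\ld$. Then $r=2$ and $z=\{\la,\lc\}$. If $m=2$, then $(r,s,h)=(2,4,3)$, which is excluded. If $m\geq3$, we can permute the half-word so that it ends in $\lb\lb$ or $\ld\ld$. Corollary \ref{levi} and the symmetries then show that $[\la\la\mid\{\lb,\ld\}]$ is essential, contrary to Lemma \ref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
For $\min(r,s)=1$ this follows from \cite[Theorem 3.14]{Cho}. Let $r,s\geq2$. If $m\leq1$, then $r=s=2$ and $h$ is odd, which the hypothesis excludes. So Proposition \ref{stabilizer} and Lemma \ref{noparallel} apply.
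\end{proof}

\begin{remark}\label{exception}
Let $r=s=h=2$. The balanced words with $\iota=1$ are $[\lx\ly\mid\emptyset]$ and $[\ly\lx\mid\emptyset]$, and both have $\ell=2$. For a vertex lattice $\Lambda$ of type $2$, the pairs with $\pi\Lambda^\vee\overset1\subset A\overset1\subset\Lambda\overset1\subset B\overset1\subset\Lambda^\vee$ form a surface with $\iota=1$ that meets $X^\circ$. So it is a component, and its stabilizer is that of the non-extremal lattice $\Lambda$.
\end{remark}

\subsection{The function $\kappa$}
The inclusions of a mesh induce maps $\partial_\pm:\bar L(c,t)\to\bar L(c\pm1,t+1)$, with $\partial_+\partial_-=\partial_-\partial_+=0$. Their images are the marked subspaces. In the dictionary of \cite[Proposition 2.4]{Cho}, the two graded pieces of $\BM$ become $A$ and $B^\vee$, and those of $\BM^\perp$ become $B$ and $A^\vee$. Thus $\kappa$ is the dimension of the group of families of linear maps
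\begin{equation}\label{kappa}
f:\bar L(c,t)\to\bar L(c,t+2),\qquad c\text{ even},\quad t\equiv c-1\bmod 4,
\end{equation}
that commute with $\pi$, $\tau$ and $\partial_\pm^2$. As the fibre dimension of a group scheme, $\kappa$ is upper semicontinuous on $X$. The faces $\bar L(c,t)$ and $\bar L(c+2,-t)$ are dual. By transposition, the group defined with $t\equiv c+1$ instead has the same dimension.

\begin{proposition}\label{bound}
On $S_w\cap X^\circ$ we have $\kappa\geq2\ell(w)-rs$. The inequality is strict if $z=\{\la,\lb\}$.
\end{proposition}
\begin{proof}
Let $\mathcal E$ be the group of families $f:\bar L(c,t)\to\bar L(c,t+2)$, now defined on all faces, that commute with $\pi,\tau,\partial_\pm$, preserve the flag and vanish on the associated graded. On $X^\circ$ the faces in odd columns are spanned by their marked subspaces. So $f$ is determined by the even columns, and $\dim\mathcal E\leq2\kappa$.

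We bound $\dim\mathcal E$ from below by counting additive equations. The columns $c$ and $c+1$ interlace to form a single chain. Each successive quotient of this chain is a marked subspace of a face in one column, and a quotient of a face in the other. The family $f$ commutes with the maps $\partial_\pm$ between these columns if and only if it preserves these marked subspaces, and the two induced maps on each successive quotient agree.

Fix $i\prec j$, put $g=(w_i-w_j)/2$, and consider the matrix entries from index $j$ to index $i$. There is one unknown for each $c\in\BZ/4$ with $g(c)$ odd. There is one equation for each step of $g$ that rises from an odd value, one for each step that falls from an even value, and one for each step that stays at an odd value. Since $g$ is periodic, it falls from an odd value as often as it rises from an even value. Therefore the number of unknowns minus the number of equations is $\delta_{ij}-\delta_{ji}$, where $\delta_{ij}$ is the number of steps at which $(w_i-w_j)/2$ rises from an even value. Hence
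\[
2\kappa\geq\sum_{i\prec j}(\delta_{ij}-\delta_{ji}).
\]

By duality $\sum_{i\prec j}\delta_{ij}=2\ell(w)$. The sum of $\delta_{ij}$ over all ordered pairs is the sum, over the faces in four consecutive columns, of dimension times codimension of the subspace marked by the next column. Let $n_1,\dots,n_4$ be the successive indices in $A\subset D\subset B\subset C\subset\pi^{-1}A$. On $X^\circ$ this sum is
\[
2(n_1n_2+n_3n_4+n_2n_3+n_1n_4)=2(n_2+n_4)(n_1+n_3)=2rs .
\]
So $2\kappa\geq4\ell(w)-2rs$. If $z=\{\la,\lb\}$, the two central indices contribute $2$ to the total, and the bound improves by $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(3)]
At a general point of $Z$ this follows from (1) and Proposition \ref{bound}. It extends to all of $Z$ by semicontinuity.
\end{proof}

\subsection{The function $\rho$}
By a \emph{form} on a $k$-vector space we mean a pairing $\beta$ that is linear in the first variable and $q$-linear in the second. These are the $q$-bic forms of Cheng \cite{Che}, from whom we take the following notion. A vector $v$ is \emph{hermitian} if $\beta(v,v')=\beta(v',v)^q$ for all $v'$. We use two standard facts.
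\begin{itemize}
\item[(F1)] The hermitian vectors form a group whose dimension is at most the corank of $\beta$. Indeed, the Jacobian matrix of its equations is the matrix of $\beta$.
\item[(F2)] By Lang's theorem, a nondegenerate form comes from a hermitian form over $\mathbb F_{q^2}$. In dimension $2j$ it has totally isotropic $j$-planes. Each of them equals both of its orthogonals and is therefore rational, so there are finitely many.
\end{itemize}

For $(A,B)\in X$, let $\beta$ be the form induced by $\pi\{\cdot,\cdot\}$ on $B^\vee/\pi A^\vee$. Let $\rho$ be the dimension of its group of hermitian vectors. This group is the kernel of
\[
\tau-1:\bar L(2,-1)=B^\vee/\pi A^\vee\longrightarrow\pi^{-1}\tau A/\tau B=\bar L(4,1).
\]
The function $\rho$ is upper semicontinuous. If $B\subset B^\vee$, then $\pi\{\cdot,\cdot\}$ also induces a form on
\[
H(B)=(B^\vee\cap\tau^{-1}B^\vee)/B .
\]

\begin{lemma}\label{rho}
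\begin{enumerate}
\item At a point of $X^\circ$ with $\iota=0$ we have $\kappa=h\rho$.
\item If the first $j$ bent letters of $w$ are equal to $\lx$, then $\rho\geq j$ on $S_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Here $B\subset B^\vee=A^\vee\cap\pi^{-1}A$. So the maps $\partial_\pm^2$ vanish on $\bar L(0,-1)=B/A$. On $\bar L(2,1)=A^\vee/B^\vee$ the map $\partial_-^2$ is bijective, and so is its dual $\partial_+^2$. By Lang's theorem $\bar L(2,1)$ has a basis of $h$ vectors $v$ with $\partial_+^2v=\tau\partial_-^2v$. A family \eqref{kappa} amounts to a choice of images of these vectors in $\bar L(2,3)\simeq\bar L(2,-1)$ satisfying the same equation, that is, to $h$ hermitian vectors.

(2) The map $\tau-1$ preserves the flag. Straight letters contribute equally to its source and target, while $\lx$ contributes only to the source.
\end{proof}

Call an index $i$ a \emph{row} if $w_i(0)\equiv1$ and $w_i\neq\lb$. Among the named letters, the rows are the places of $\la,\bx,\ly$. A \emph{link} consists of an index $l\leq l^*$ with $w_l=\lb$, and of rows $i\prec l$ and $i'\prec l^*$. We allow $i=i'$, and we require it if $l$ is central. A \emph{system} is a set of links with distinct indices $l$ and disjoint sets $\{i,i'\}$.

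\begin{lemma}\label{links}
Suppose that a system covers all but $a$ rows. Then $S_w$ has a point with $\rho=a$. If $w$ uses only $\la,\lb,\ld,\lx,\bx$, then at this point $H(B)$ is nondegenerate of dimension $\#\lb-\#\{\text{rows}\}+a$.
\end{lemma}
\begin{proof}
Write $\bar L^w(0,1)=Q\oplus Q'$, where $Q$ is spanned by the letters $\lb$ and $Q'$ by the rows. The form $\pi\{\cdot,\cdot\}$ is nondegenerate on $Q$. Define $\alpha:Q\to Q'$ as follows. For a link with $i\neq i'$, send the basis vectors with indices $l,l^*$ to those with indices $i,i'$. For a link with $i=i'$, map the span of the vectors $l,l^*$ onto the line $i$, with nondegenerate (possibly zero) kernel. Send the remaining basis vectors to zero. Then $\ker\alpha$ is nondegenerate, and the image of $\alpha$ has codimension $a$.

Take the point \eqref{test} with $c=0$ and the automorphism $1+\alpha$. We have $\{\Phi(g)v,\Phi(g)v'\}=\{v,\gamma v'\}$. So $\beta$ becomes the form
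\[
\beta(v,v')=\langle v,(1+\alpha)v'_{\lb}\rangle
\]
on $\bar L^w(2,-1)$. Here $\langle\cdot,\cdot\rangle$ is the perfect pairing with $\bar L^w(0,1)$, and $v'_\lb\in Q$ is the component of $v'$ along the letters $\lb$.

Let $v$ be hermitian. Testing against the $v'$ with $v'_\lb=0$ gives $v_\lb\in\ker\alpha$. Testing against $\ker\alpha$ shows that $v_\lb$ is a hermitian vector of $\ker\alpha$, and by (F1) there are finitely many of these. If $v_\lb=0$, then $v$ is hermitian exactly when it annihilates the image of $\alpha$. So $\rho=a$.

Under the last hypothesis $B^\vee=C$. So $H(B)$ is the intersection of the marked subspaces of $\bar L(0,1)$, which is $g(Q\cap(1+\alpha)Q)=g\ker\alpha$. As $\{gv,gv'\}=\{\gamma^{-1}v,v'\}$, it is isometric to $\ker\alpha$.
\end{proof}

Suppose that the half-word uses only $\la,\lb,\lx$. Read it from left to right, and let each $\lb$ cancel the latest uncancelled $\la$, if there is one. Let $T_j$ be the number of letters $\lx$ and uncancelled letters $\la$ after $j$ steps. Put $T=\max_jT_j$.

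\begin{lemma}\label{greedy}
There is a system that covers all but $\max(T,\,2T_m-\#\lx+|z\cap\{\la\}|)$ rows.
\end{lemma}
\begin{proof}
Each $\lb$ that cancels an $\la$ starts a link, with $i$ the place of that $\la$ and with $i'$ still free. Whenever we read $\la$ or $\lx$ at a place $j$, we assign the row $j^*$ to a free $i'$ if there is one. By induction, after $j$ steps the number of failures is $\max_{j'\leq j}T_{j'}$, and the number of free places is this maximum minus $T_j$. At the end $T$ rows have failed and $T-T_m$ places are free. Use these for the $T_m-\#\lx$ uncancelled letters $\la$ and for a central $\la$, as far as possible. In any remaining link put $i'=i$.
\end{proof}

As a first application, we obtain components at arbitrary level.

\begin{proposition}\label{family}
Let $w=[\bu\,\lb^i\lx^h\la^j\mid z]$ with $h\geq1$ and $z\subset\{\la\}$, and put $e=h+2j+|z|$. Suppose that $\bu$ is a correctly matched sequence of opening brackets $\la$ and closing brackets $\lb$, of depth at most $e$. Then $w$ is the word of a component of $X$ of dimension $(rs+he)/2$.
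\end{proposition}
\begin{proof}
The word is balanced with $\iota=0$, and \eqref{ell} gives $2\ell(w)=rs+he$. By Lemmas \ref{links} and \ref{greedy}, a general point of $S_w$ has $\rho\leq e$, and so $\kappa\leq he$. Apply Theorem \ref{thmA}(3).
\end{proof}

For instance, let $r=s=h+2l$ with $h\geq2$ and $l\geq1$. Then there are components of at least $l+1$ different dimensions. By Proposition \ref{stabilizer} and Lemma \ref{noparallel}, the sequences $\bu$ of length $2l$ and depth at most $2$ already give $2^{l-1}$ distinct orbits.

\section{The irreducible components in signature $(2,n-2)$}\label{sec5}

In this section we prove Theorem \ref{thmB}. Its hypotheses imply $|r-s|+|n-2h|>2$. By Lemma \ref{noparallel} and Proposition \ref{stabilizer}, the orbits of components correspond bijectively to the essential balanced words, and these words are regular.

\subsection{The candidates}
Computing the functions $g_i$ gives the following rules for a regular half-word. The letter $\ld$ is not adjacent to $\la$ or $\lb$, and $\lx$ is not adjacent to $\ly$. Of the two letters $\lb$ and $\ld$, only $\lb$ can directly precede $\lx$, and only $\ld$ can directly follow it. Only $\ld$ can directly precede $\ly$ or $\bx$, and only $\lb$ can directly follow them.

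Let $w$ be essential and balanced. By \eqref{counts} it has $0$, $2$ or $4$ bent letters.

Suppose that it has none. Then exactly two letters belong to $\{\la,\lc\}$. If they are central, the half-word is $\lb^m$ or $\ld^m$. If not, then up to (S1) the half-word uses only $\la$ and $\lb$. In both cases $\min(h,n-h)\leq1$, which is excluded.

So there is a bent letter, and up to (S1) the first one is $\lx$. Suppose that there are two bent letters. Then $w=[\lb^i\lx\ld^j\mid z]$, and $z$ contains exactly one of $\la,\lc$. If $\la\in z$, then $h=2j+1$, so $j\geq1$. This contradicts Corollary \ref{levi} and Lemma \ref{small}(2). If $\lc\in z$ and $j=0$, then $h\leq3$, so $n-h=2i+1\geq4$. This contradicts Lemma \ref{small}(4) in the same way.

Suppose that there are four bent letters $\lx,\lu,\bar\lu,\bx$. One of $\lu,\bar\lu$ opens and the other closes, and $\by$ cannot close $\lx$. So $\lu\in\{\lx,\bx,\ly\}$. Using the rules above and Lemma \ref{small}(1), we are left with the following words and their images under (S1):
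\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|c|c}
&w&\text{condition}&\iota&\ell(w)\\ \hline
\mathrm{I}&[\lb^i\lx\lx\ld^j\mid z]&&0&2h+2\lfloor\frac{n-h}2\rfloor-2\\
\mathrm{II}&[\lb^i\lx\ld^j\bx\lb^l\mid z]&l\geq1\text{ or }\lb\in z&0&n-2+\lfloor\frac h2\rfloor\\
\mathrm{III}&[\lb^i\lx\ld^j\ly\lb^l\mid z]&j\geq1&1&n-3+\lfloor\frac h2\rfloor\\
\mathrm{III}'&[\lb^i\lx\ld^j\mid z']&j\geq1,\ n-h\text{ odd}&1&n-3+\lfloor\frac h2\rfloor
\end{array}
\]
Here $z\subset\{\lb,\ld\}$ contains $\lb$ exactly when $n-h$ is odd, and $\ld$ exactly when $h$ is odd. The set $z'$ is $z$ with $\lb$ replaced by $\lc$. In every line $j=\lfloor h/2\rfloor-1$ and $i+l=\lfloor(n-h)/2\rfloor-1$, where $l=0$ if it does not appear. The last column comes from \eqref{ell}.

Line I contains one word, and line II contains $\lceil(n-h)/2\rceil-1$ words. Lines III and III$'$ together contain $\lceil(n-h)/2\rceil$ words if $h\geq4$, and none otherwise. This is the table of Theorem \ref{thmB}. The images under (S1) have $\iota=2$ in lines I and II, and $\iota=1$ in lines III and III$'$.

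\subsection{All candidates are essential}
Every candidate is balanced. If a candidate $w$ is not essential, then each component of $S_w$ lies in a component of $\widetilde X$ that meets $X^\circ$. The word of that component is a candidate with the same $\iota$ and with larger $\ell$.

Among the candidates with $\iota=0$, line I has the largest $\ell$, so it is essential. On its components $\rho\geq2$, by Lemma \ref{rho}(2). A word in line II has two rows. The first of them is followed by a letter $\lb$ in the half-word or in $z$, so a link covers it. By Lemma \ref{links}, $S_w$ has a point with $\rho\leq1$. Hence line II is essential. The candidates with $\iota=2$ follow by (S1).

Let $\iota=1$. On the components of lines III and III$'$ we have $\rho\geq1$. The other candidates all have the same $\ell$, and they are of the form
\[
[\ld^i\ly\lb^j\lx\ld^l\mid z]\qquad\text{or}\qquad[\ld^i\ly\lb^j\mid z''],\quad\la\in z'',
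\]
with $j\geq1$. Their rows are $\ly$ and either $\bx$ or the central $\la$. One link based in $\lb^j$ covers both, so $S_w$ has a point with $\rho=0$. Hence these words are essential. The same statement for $n-h$ shows, by (S1), that lines III and III$'$ are essential. This proves Theorem \ref{thmB}. \qed

\section{The irreducible components for $h=1$}\label{sec6}

In this section $h=1$. By the symmetries it suffices to treat $\iota=0$.

\subsection{Two deformations}
For a lattice with $\pi B^\vee\subset B\subset B^\vee$, put
\[
H'(B)=(\pi^{-1}B\cap\pi^{-1}\tau B)/B^\vee ,
\]
with the form induced by $\pi^2\{\cdot,\cdot\}$. The lattices $A$ with $(A,B)\in X$ correspond to the lines $A^\vee/B^\vee$ in $H'(B)$. Since $[B^\vee:B^\vee\cap\tau^{-1}B^\vee]=[B:B\cap\tau B]$, we have
\begin{equation}\label{HH}
\dim H'(B)-\dim H(B)=n-2[B^\vee:B].
\end{equation}
In the next two lemmas $x=(A,B)$ is a point of $X$ with $B\subset B^\vee$.

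\begin{lemma}\label{hecke}
Let $j\geq0$. Suppose that the set of totally isotropic $j$-planes in $H(B)$ is finite and nonempty. Then
\[
\dim_xX\geq\lfloor(rs+r-s+1)/2\rfloor+j .
\]
\end{lemma}
\begin{proof}
Let $\mathcal H$ be the space of triples $(A,B,B')$ with $(A,B)\in X$ and $B\overset j\subset B'\subset B'^\vee$. Its fibre over $x$ is the set in the statement. So it suffices to bound the local dimension of $\mathcal H$ from below.

The lattice $B'$ lies in the space of level $0$ and signature $(r',s')=(r+1+2j,s-1-2j)$. By Remark \ref{hyperspecial}, this space has pure dimension $\lfloor r's'/2\rfloor$. Choose $B$ with $\pi B'^\vee\subset B\overset j\subset B'$, in a Grassmannian of dimension $j(r'-j)$. The condition $\pi B^\vee\subset B$ is the vanishing of $\pi:B^\vee/B'^\vee\to B'^\vee/B$, which is given by $j(s'+j)$ equations. Next choose $A$ with $\pi B^\vee\subset A\overset1\subset B$, in a projective space of dimension $r$. The remaining condition $\pi A^\vee\subset B$ is the vanishing of $\pi:A^\vee/B^\vee\to B'^\vee/B$, which is given by $s'+j$ equations. So every component of $\mathcal H$ has dimension at least
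\[
\lfloor r's'/2\rfloor+j(r'-j)+r-(j+1)(s'+j)=\lfloor(rs+r-s+1)/2\rfloor+j.\qedhere
\]
\end{proof}

\begin{lemma}\label{deform}
Suppose that $H(B)$ is nondegenerate of dimension at least $2$, and that the form on $H'(B)$ has rank at least $2$. Then $x$ lies in the closure of the set of points $(A_1,B_1)\in X$ with $B_1\subset B_1^\vee$ and $\dim H(B_1)<\dim H(B)$.
\end{lemma}
\begin{proof}
By (F2), $H(B)$ contains an isotropic line $B'/B$ whose left and right orthogonals coincide. Then $\dim H(B')=\dim H(B)-2$. By \eqref{HH}, the space $H'(B')$ has dimension $\eta=\dim H'(B)+2$. Call its form $\beta'$.

The points $(A_1,B_1)\in X$ with $B_1\subset B'$ correspond to the flags
\[
\phi_1=B_1^\vee/B'^\vee\ \subset\ \Pi_1=A_1^\vee/B'^\vee\ \subset\ H'(B')
\]
of dimensions $1$ and $2$ with $\beta'(\phi_1,\Pi_1)=\beta'(\Pi_1,\phi_1)=0$. These are three equations, so this set of flags has local dimension at least $2\eta-6$ everywhere. Moreover $H'(B_1)=\phi_1^\perp/\phi_1$, where $\phi_1^\perp$ is the intersection of the left and right orthogonals.

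Let $(\phi,\Pi)$ be the flag of $x$. By the value of $\eta$, the space $\phi^\perp$ is a hyperplane. The line $\phi$ is spanned by a vector $v\in B^\vee\cap\tau^{-1}B^\vee$ that is not orthogonal to $B'/B$. For $v'\in H'(B')$, each of $\beta'(v,v')$ and $\beta'(v',v)$ vanishes exactly when $\pi v'\in B$. So both orthogonals of $\phi$ are equal to the hyperplane $\phi^\perp$. It follows that $\beta'$ has rank at least $2+2=4$.

Let $\phi_1$ be a line near $\phi$ such that $\phi_1^\perp$ is a hyperplane. Then both orthogonals of $\phi_1$ are this hyperplane, so a suitable multiple of a generator of $\phi_1$ is hermitian. By (F1), such lines form a set of dimension at most $\eta-4$. The flags over them form a set of dimension at most $(\eta-4)+(\eta-3)<2\eta-6$. Hence $(\phi,\Pi)$ is a limit of flags for which $\phi_1^\perp$ has codimension $2$. For these $H'(B_1)$ is smaller than $H'(B)$, and we conclude by \eqref{HH}.
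\end{proof}

\subsection{The essential words}
By \eqref{counts}, the balanced words with $h=1$ and $\iota=0$ are
\begin{itemize}
\item[(A)] $[\bu\,\lx\,\bv\mid z]$ with $z\subset\{\la,\lb\}$,
\item[(B)] $[\bu\mid z]$ with $z=\{\ld\}$ or $\{\lb,\ld\}$,
\end{itemize}
where $\bu$ and $\bv$ are sequences in $\la,\lb$. On $S_w$ we have $B\subset B^\vee=C$. Give a sequence of letters the weight $\omega=\#\la+\#\bx-\#\lb$. Put
\[
e=1+2\omega(\bv)+\omega(z)\quad\text{in case (A)},\qquad e=|z|-1\quad\text{in case (B)}.
\]
The whole word has weight $\omega(w)=r-s+1$. This equals $2\omega(\bu)+e$ in case (A) and $2\omega(\bu)-e$ in case (B). By \eqref{ell}, $\ell(w)$ is $\lfloor(r-1)(s-1)/2\rfloor+r-\omega(\bu)$ in case (A) and $rs/2$ in case (B). In both cases
\begin{equation}\label{elle}
\ell(w)=\lfloor(rs+e)/2\rfloor,\qquad e\equiv r-s+1\bmod2 .
\end{equation}
Let $\varepsilon$ be obtained from the half-word by replacing $\la,\lx$ with $+1$ and $\lb$ with $-1$. Write $\mu=\mu(\varepsilon)$ and $\nu=\nu(\varepsilon)$.

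\begin{proposition}\label{criterion}
A word of type \textup{(A)} or \textup{(B)} is essential if and only if the following two conditions hold.
\begin{enumerate}
\item In case \textup{(A)}, final segments of $\bu$ have weight at most $0$, and initial segments of $\bv$ have weight at least $0$. In case \textup{(B)}, final segments of $\bu$ have weight at most $e$.
\item $\mu\leq e+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
If (1) holds, then $T=\mu$ and $T_m=\nu$ in Lemma \ref{greedy}. We have $\nu=1+\omega(\bv)$ in case (A), and $\nu\leq e\leq1$ in case (B). So (1) implies:
\begin{equation}\label{cover}
\text{some system leaves at most $\max(\mu,e+1)$ rows uncovered.}
\end{equation}

\textbf{Sufficiency.} By \eqref{cover} and Lemma \ref{links}, $S_w$ has a point with $\rho\leq e+1$. Suppose that $w$ is not essential. Then this point lies on a component whose word $w'$ is balanced, with $\iota=0$ and $\ell(w')>\ell(w)$. By \eqref{elle} its invariant satisfies $e'\geq e+2\geq2$, so $w'$ is of type (A). The number $rs+e'$ is odd only when the central letters of $w'$ are $\la,\lb$. Thus Proposition \ref{bound} and Lemma \ref{rho}(1) give $\rho\geq e'$ on that component, a contradiction.

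\textbf{Necessity.} Let $w$ be essential. By Corollary \ref{levi} we may delete initial segments of $\bu$. This changes $r$ and $s$, but not $e$.

\emph{Step 1.} Suppose that a final segment of $\bu$ violates (1). Delete the rest of $\bu$. Then $r-s+1\geq e+2$. By Lemma \ref{hecke} with $j=0$, the local dimension of $X$ exceeds $\ell(w)$ at every point of $S_w$. This is a contradiction.

\emph{Step 2.} Suppose that an initial segment $\bv'$ of $\bv$ has negative weight. Apply Corollary \ref{levi} with $\lx\bv'$ as one block of $M$, and consider the lattices in this block. The letters $\la,\lb,\lx$ give
\[
L(\pm1,-1)=B,\quad L(\pm2,-2)=L(\pm2,-4)\subset A,\quad L(\pm2,0)=L(\pm1,1).
\]
The lattice $B^+=L(1,1)\cap L(-1,1)$ strictly contains $B$, because the block has more letters $\lb$ than $\la$. We may replace the three lattices $L(0,0)$, $L(\pm1,-1)$ by any $B_1$ with $A\overset1\subset B_1\subset B^+$. This gives a projective space of $M$-split meshes. The quotient $B/A$ is generated by a vector on the first line of the flag in the block. So every $B_1\neq B$ has a smaller intersection with that line. This contradicts the generality of $\gr_PL$. Hence (1) holds.

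\emph{Step 3.} Suppose that $\mu\geq e+2$. Delete letters from the front of $\bu$ as long as this inequality persists. Then either $\bu$ is empty and we are in case (A), or $\mu=e+2$. In both cases $\mu$ is the sum of an initial segment of $\varepsilon$; when $\bu$ is empty this follows from (1).

The mirror image of that segment is a final segment of $w$ of weight $\mu$. The complementary initial segment of $w$ has weight $\omega(w)-\mu$. Intersecting the marked subspaces of $\bar L(0,1)$ in the corresponding step of the flag, we find that $\dim H(B)\geq\mu-\omega(w)$ on all of $S_w$. By \eqref{cover} and Lemma \ref{links}, there is a point where equality holds and $H(B)$ is nondegenerate. So the same is true at a general point $x$ of $S_w$.

If $\mu=e+2$, then $\dim H(B)=e+2-\omega(w)$ is an even number $2j$. By (F2) and Lemma \ref{hecke},
\[
\dim_xX\geq\lfloor(rs+e+2)/2\rfloor>\ell(w),
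\]
a contradiction.

If $\bu$ is empty, then $\dim H(B)=\mu-e\geq2$. Let $v\in V$ generate $B\cap W_1$. Since $w_1=\lx$, we have $v\notin A$. The vector $\pi^{-1}v$ is isotropic in $H'(B)$, and it pairs nontrivially on both sides with the line $A^\vee/B^\vee$. So the form on $H'(B)$ has rank at least $2$. By Lemma \ref{deform}, $x$ is not a general point of a component. This last contradiction proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Since $n\geq5$, we have $m\geq2$. No word of type (A) or (B) is parallel. By Proposition \ref{stabilizer}, the stabilizers are those of extremal vertex lattices, and the orbits with $\iota=0$ correspond bijectively to the words of Proposition \ref{criterion}. By \eqref{counts}, their sequences $\varepsilon$ lie in $\mathcal P(r,s)$.

In case (A), $z$ contains $\la$ exactly when $r$ is even, and $\lb$ exactly when $s$ is even. So $\omega(z)=\chi$. Condition (1) says that $\nu\geq1$ and that $\lx$ is the first letter of the shortest final segment with sum $\nu$. Thus the words satisfying (1) correspond bijectively to the $\varepsilon\in\mathcal P(r,s)$ with $\nu\geq1$. For these $e=2\nu-1+\chi$, and condition (2) reads $\mu\leq2\nu+\chi$.

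In case (B), $r$ is even. If $s$ is odd, then $e=0$ and $\chi=1$, and the conditions are $\nu=0$ and $\mu\leq1$. Since always $\mu\geq1$, these are exactly the solutions of $\mu\leq2\nu+\chi$ with $\nu=0$. Together with case (A), they give the first list. If $s$ is even, then $e=1$, and the conditions are $\nu\leq1$ and $\mu\leq2$. This is the second list. The dimensions are given by \eqref{elle}.
\end{proof}

\end{document}
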